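\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{m}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\CC}{{\sc cc}}
\newcommand{\Vreg}{V_{\sf reg}}
\newcommand{\Vuns}{V_{\sf uns}}
\newcommand{\lProb}{\underline{\operatorname{Prob}}}
\newcommand{\uProb}{\overline{\operatorname{Prob}}}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem*{instab-thm}{Instability Theorem in Step Two}
\newtheorem*{range-thm}{Range Theorem}
\newtheorem*{three-thm}{Step Three Theorem}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\newtheorem{example}[Thm]{Example}

\begin{document}

\title{Geodesic stability in nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
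Duchin and Mooney expressed the density of geodesically stable elements of the Heisenberg group as the share of the limit ball that is reached by unique geodesics. We prove this formula for every generating set of every nilpotent group of step at most two, and we show that it fails in step three. In step two there is also a gap: outside a set of arbitrarily small density, the geodesic spellings of an element of length $n$ either stay within $O(n^{3/4})$ of each other or separate linearly. The exponent $3/4$ is optimal. For the Heisenberg group we compute the density in closed form and show that its minimum over all generating sets is $19/31$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be an infinite nilpotent group with a finite symmetric generating set $S$. The {\em width} $\wid(g)$ of an element is the largest Hausdorff distance between two of its geodesic spellings. We write $\lProb(A)$ and $\uProb(A)$ for the lower and upper limits of $|A\cap B_n|/|B_n|$, where $B_n$ is the word ball. At large scale the word metric approaches a Carnot--Carath\'eodory (\CC) metric. Let $V$ be the volume of the \CC\ unit ball, and let $\Vreg$ be the volume of the part of it that is joined to the origin by only one geodesic.

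The Instability Theorem of Duchin and Mooney \cite{DM} concerns the Heisenberg group $H(\Z)$. It says that the density of the elements with $\wid(g)\le\epsilon|g|$ tends to $\Vreg/V$ as $\epsilon\to0$, and that this is a rational number in $(0,1)$. Here we find the steps in which the formula is always true, replace the sublinear bound by the optimal power, and replace $(0,1)$ by the optimal interval.

Section~\ref{structure} describes the geodesics to a generic point of a two-step limit metric. Section~\ref{word} carries that description to the Cayley graph and proves our main result, Theorem~\ref{main}.

\begin{instab-thm}
For every infinite nilpotent group of step at most two and every finite symmetric generating set,
$$\lim_{C\to\infty}\lProb\bigl(\wid(g)\le C|g|^{3/4}\bigr)
=\lim_{\epsilon\to0}\uProb\bigl(\wid(g)\le\epsilon|g|\bigr)=\frac{\Vreg}{V}.$$
\end{instab-thm}

The difficult half is the upper bound. A \CC\ geodesic can be approximated by a spelling that is a few letters too long, but we need distant spellings of exactly minimal length. We find them by a counting argument in the center of $\Gamma$.

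In Section~\ref{heis} we return to $H(\Z)$. Proposition~\ref{sharp} shows that $|g|^{3/4}$ cannot be replaced by a function of smaller order, even for the standard generators. Theorem~\ref{range} shows that those generators are as unstable as any.

\begin{range-thm}
For every generating set of $H(\Z)$ we have $19/31\le\Vreg/V<1$. The value $19/31$ occurs exactly when the convex hull of the projected generators is a parallelogram. The values that occur are dense in $[19/31,1]$.
\end{range-thm}

Finally, Section~\ref{three} shows that the restriction on the step is necessary (Theorem~\ref{counter}).

\begin{three-thm}
There is a torsion-free three-step nilpotent group with a generating set for which
$\lim_{\epsilon\to0}\lProb(\wid(g)\le\epsilon|g|)>\Vreg/V$.
\end{three-thm}

We do not decide whether the density of stable elements always exists in higher step, or whether every rational number in $[19/31,1)$ occurs for $H(\Z)$.

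\subsection{Nilpotent groups and limit metrics}

Throughout, $\Gamma$ maps with finite kernel onto a lattice in a Carnot group $G$, and we omit the map from the notation. In step at most two such a $G$ always exists. Let $\M$ be its first layer, $\delta_t$ its dilations, and $D$ its homogeneous dimension. Write $\bar s\in\M$ for the projection of a letter $s\in S$, and $Q$ for the convex hull of $\bar S$.

A {\em path} is a family $\mu=(\mu_s)_{s\in S}$ of bounded nonnegative measurable functions on an interval $[0,\ell]$. It drives the horizontal curve that starts at the origin and has velocity $\dot y=\sum\mu_s\bar s$. The projection $y(t)\in\M$ of this curve is the {\em shadow}. The length of $\mu$ is $\sum\int\mu_s$, and we normally parametrize so that $\sum\mu_s=1$. A {\em syllable} $s^t$ uses a single letter for time $t$, so that a word is a path made of syllables of integer length.

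The \CC\ distance $d(x)$ from the origin to $x$ is the least length of a path ending at $x$, and the paths of that length give all the \CC\ geodesics to $x$. A sequence of paths of bounded length has a weakly convergent subsequence, along which the curves converge uniformly.

Pansu's theorem \cite{pansu} states that $|g|/d(g)\to1$ as $g\to\infty$. Hence $|B_n|\asymp n^D$, and the uniform measure on $\delta_{1/n}B_n$ tends to normalized volume on the \CC\ unit ball. Note also that two geodesics to the same point, at Hausdorff distance $h$, are within $2h$ of each other at every time.

\begin{lemma}[Unique limits]\label{soft}
Let $K\subset G$ be a compact set of points with unique geodesics, and let $\epsilon>0$. There is an open set $O\supset K$ such that $\wid(g)\le\epsilon n$ whenever $n$ is large and $\delta_{1/n}g\in O$.
\end{lemma}

\begin{proof}
Suppose that $\delta_{1/n_i}g_i\to x\in K$ with $n_i\to\infty$. By Pansu's theorem and Arzel\`a--Ascoli, rescaled word geodesics to the $g_i$ subconverge uniformly to a geodesic ending at $x$. There is only one, so $\wid(g_i)=o(n_i)$.
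\end{proof}

\subsection{Relationship to prior literature}

The closest work is \cite{DM}, which introduced the question, proved a sublinear Tracking Lemma in $H(\Z)$, and found the value $19/31$ for the standard generators. It builds on Busemann's solution of the isoperimetric problem in normed planes \cite{busemann} and on Breuillard's study of limit shapes \cite{breuillard}. Duchin and Shapiro \cite{DS} later showed that each element of $H(\Z)$ has some geodesic spelling from a finite list of shapes and patterns. Width depends on all geodesic spellings, so it is not controlled by that result.

In step two, Stoll \cite{stoll} showed that geodesic words with real exponents need only boundedly many syllables, and that they can be made integral at bounded cost. Lemmas~\ref{stoll} and~\ref{bdd} are versions of these two ideas. Breuillard and Le Donne \cite{BLD} gave rates in Pansu's theorem in every step, and Bodart \cite{bodart} bounded the number of wasteful subwords in a nearly geodesic word. Lemma~\ref{pmp} is a quantitative form of the Pontryagin maximum principle. In Lemma~\ref{porous} we use an estimate of Solyanik for the strong maximal function, in the setting of commuting transformations treated by Hagelstein and Parissis \cite{HP}. We include short proofs of the forms that we need.

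\section{Structure of two-step limit metrics}\label{structure}

In this section and the next, $G=\M\oplus\zz$ with $\zz=[\M,\M]$ and
$$(y,z)(y',z')=(y+y',\,z+z'+\tfrac12[y,y']).$$

\subsection{Paths and covectors}

For a path $\mu$ and letters $r\ne s$, put
$$N_s=\int\mu_s,\qquad N_{rs}=\iint_{t<t'}\mu_r(t)\mu_s(t')\,dt\,dt'.$$
Then $N_{rs}+N_{sr}=N_rN_s$, and the endpoint is $\bigl(\sum N_s\bar s,\ \frac12\sum N_{rs}[\bar r,\bar s]\bigr)$. When $\mu_s$ alone varies, preserving all these numbers imposes $|S|$ linear conditions on it.

\begin{lemma}[Stoll]\label{stoll}
Every path has the same numbers $N_s,N_{rs}$ as a path with at most $|S|^2$ syllables.
\end{lemma}

\begin{proof}
If there are finitely many syllables, Carath\'eodory's theorem lets us change the lengths of the $s$-syllables, preserving the numbers, so that at most $|S|$ are nonzero. Do this for each $s$ in turn. The general case follows by approximation and compactness.
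\end{proof}

In particular $d$ is semialgebraic. Let $\Omega$ be the set of points $x$ such that
\begin{enumerate}
\item $d$ is analytic near $x$;
\item for all $r,s\in S$, the derivative of $d$ along $[\bar r,\bar s]$ is either nonzero at $x$ or identically zero near $x$;
\item the projection of $x$ lies in no proper subspace of $\M$ spanned by a subset of $\bar S$.
\end{enumerate}
This set is open and has full measure. For $x\in\Omega$ and $v,v'\in\M$, define
$$p_0(v)=\frac{d}{d\epsilon}\Big|_{0}d(\exp(\epsilon v)x),\qquad
\omega(v,v')=\frac{d}{d\epsilon}\Big|_{0}d(\exp(\epsilon[v,v'])x).$$
We also regard $\omega$ as an element of $\zz^*$. A pair of letters is {\em null} if $\omega(\bar r,\bar s)=0$. The set of null pairs is locally constant on $\Omega$. To any path ending at $x$ we attach the covectors
$$p_t=p_0+\omega(y(t),\cdot)\in\M^*.$$
The {\em excess} of the path is its length minus $d(x)$.

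\begin{lemma}[First variation]\label{pmp}
For compact $K\subset\Omega$ there are $C,\sigma_0>0$ such that every path with endpoint in $K$ and excess at most $\sigma^2$, where $0\le\sigma\le\sigma_0$, satisfies:
\begin{itemize}
\item[(a)] $\int_F(1-p_t(\dot y))\,dt\le\sigma^2+C|F|^2$ for every set $F$ of times of measure $|F|\le\sigma_0$;
\item[(b)] $p_t(\dot y)\ge1-C\sigma$ outside a set of times of measure at most $\sigma$;
\item[(c)] $|\max_s p_t(\bar s)-1|\le C\sigma$ for all $t$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\sigma>0$. Inserting $s^\sigma$ at time $t$ multiplies the endpoint on the left by $\exp(\sigma\bar s+\sigma[y(t),\bar s])$, and so changes $d$ by $\sigma p_t(\bar s)+O(\sigma^2)$. Excess is never negative, so $p_t(\bar s)\le1+O(\sigma)$. Likewise, since the endpoint is a quadratic function of $\dot y\in L^1$, deleting the times in $F$ changes $d$ by $-\int_Fp_t(\dot y)\,dt+O(|F|^2)$. This gives (a), and applying (a) with $|F|=\sigma$ gives (b). The lower bound in (c) follows from (b), because $p_t$ is uniformly Lipschitz in $t$.
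\end{proof}

Thus along a geodesic $p_t(\bar s)\le1$ for all $s$ and $t$. When equality holds we call $s$, or $\bar s$, {\em active} at $t$. Each letter $s$ is active throughout $\supp\mu_s$.

\subsection{Regular and loose points}

\begin{defn}
A point of $\Omega$ is {\em regular} if it has a geodesic whose shadow is a polygonal line, with successive velocities $v_1,\dots,v_k$, $v_i\ne v_{i+1}$, such that the face $\{v\in Q:p_t(v)=1\}$ is the segment $[v_i,v_{i+1}]$ at the corner between sides $i$ and $i+1$, and is $\{v_i\}$ at every other time on side $i$.

A {\em turn} of a geodesic is a time $t\in\supp\mu_s\cap\supp\mu_{s'}$ with $\bar s\ne\bar s'$. The turn is {\em loose} if $s,s'$ can be chosen so that $s$ forms a null pair with every letter active at $t$. A point of $\Omega$ is {\em loose} if each of its geodesics has a loose turn.
\end{defn}

In the regular case $\omega(v_i,v_{i+1})>0$, since this is the rate at which $p_t(v_{i+1})$ rises to $1$ along side $i$. The regular points form a countable union of semialgebraic sets, hence a measurable set.

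\begin{Thm}[Generic geodesics]\label{dichotomy}
Almost every point of $G$ is regular or loose.
\end{Thm}

\begin{proof}
Let $\mu$ be a geodesic to $x\in\Omega$ with no loose turn. We first show that it has finitely many turns. If not, there is a non-null pair $r,s$ such that $r$ is active at infinitely many times in $\supp\mu_s$. Among them we can choose $t_0<\dots<t_{|S|+1}$ so that $\mu_s$ has positive mass on each $(t_{j-1},t_j)$. Multiply $\mu_s$ by $1+\phi_j$ on that interval. There is a small $\phi\ne0$ such that both $\phi$ and $-\phi$ preserve the endpoint and the length, and so give geodesics to $x$. If $j$ is the first index with $\phi_j\ne0$, then $y(t_j)$ moves by opposite nonzero multiples of $\bar s$ in the two cases. In one of them $p_{t_j}(\bar r)>1$, which is impossible.

So the shadow is a polygonal line, with velocities $v_1,\dots,v_k\in\bar S$ and $v_i\ne v_{i+1}$. At corner $i$ there is an active $r_i\in\bar S$ with $\omega(v_i,r_i)\ne0$. Fix these data, for which there are countably many choices. Write $H_v=\{p\in\M^*:p(v)=1\}$. The duration $t_i$ of side $i$ and the covector $P_i$ at its end are determined by $(\omega,p_0,t_k)\in\zz^*\times H_{v_1}\times\R$, through
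$$P_0=p_0,\qquad t_i=\frac{1-P_{i-1}(r_i)}{\omega(v_i,r_i)}\quad(i<k),\qquad P_i=P_{i-1}+t_i\,\omega(v_i,\cdot).$$
Where the denominators are nonzero, these formulas make the endpoint a smooth function of $\dim G$ parameters. For fixed $\omega$, each $P_i$ is affine in $(p_0,t_k)$. Call a parameter exceptional if it satisfies some equation $P_i(v)=1$, with $v\in\bar S$, that is not an identity in $(p_0,t_k)$ for its value of $\omega$. By Fubini the exceptional parameters have measure zero, and so do their endpoints.

Assume that our parameter is not exceptional, and let $A_i\subset\M^*$ be the image of the affine map $P_i$. Then $A_i\subset H_v$ whenever $P_i(v)=1$ for our geodesic. We claim that
\begin{equation}\label{sweep}
A_{i-1}+\R\,\omega(v_i,\cdot)=H_{v_i}\qquad(1\le i\le k).
\end{equation}
This is clear for $i=1$. If it holds for some $i<k$, then $A_i=H_{v_i}\cap H_{r_i}$, which has codimension two. So every vector active at corner $i$ lies on the affine line through $v_i$ and $r_i$. In particular $v_{i+1}$ does. Hence $\omega(v_i,v_{i+1})\ne0$ and $A_i=H_{v_i}\cap H_{v_{i+1}}$, which gives \eqref{sweep} for $i+1$.

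Since $A_0=H_{v_1}$ and $A_k=H_{v_k}$, only $v_1$ is active at the start and only $v_k$ at the end. If $v$ is active at an interior time of side $i$, then the affine function $p_t(v)\le1$ equals $1$ on that whole side. Then $A_{i-1}\subset H_v$ and $\omega(v_i,v)=0$, so \eqref{sweep} gives $v=v_i$. Thus the $v_i$ are vertices of $Q$, and the face at corner $i$, which lies in a line, is $[v_i,v_{i+1}]$. So $x$ is regular.
\end{proof}

\section{Geodesics in the word metric}\label{word}

\subsection{Tracking near regular points}

We {\em rescale} a word of length $O(n)$ by giving each letter duration $1/n$. If the word spells $g$, the resulting path ends within Euclidean distance $O(1/n)$ of $\delta_{1/n}g$. The discrepancy is due to the $\zz$-components of the letters.

\begin{lemma}[Bounded difference]\label{bdd}
Let $K\subset\Omega$ be compact. If $n$ is large and $\delta_{1/n}g\in K$, then $|g|=d(g)+O(1)$. Consequently the rescaled word geodesics to $g$ have excess $O(1/n)$.
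\end{lemma}

\begin{proof}
Since $d$ is Lipschitz near $K$ in the Euclidean sense, the preceding remark gives $|g|\ge d(g)-O(1)$ and reduces the last assertion to the first.

Take a \CC\ geodesic to $g$ with at most $|S|^2$ syllables. By condition (3), for some $c>0$ the directions of its syllables of length at least $cn$ span $\M$. Call these syllables long. The commutators $[r,s]=rsr^{-1}s^{-1}$, with $r\in S$ and $s$ the letter of a long syllable, generate a subgroup $\Lambda$ of finite index in the kernel of $\Gamma\to\M$.

Round the exponents down and append $O(1)$ letters, to get a word $h$ such that $h^{-1}g$ lies in $\Lambda$ and has Euclidean size $O(n)$. So $h^{-1}g$ is a product of powers of these commutators with exponents $O(n)$. Reserve a separate subword $s^m$, with $m\asymp n$, for each commutator. Replacing it by $r^{a+1}s^jr^{-1}s^{m-j}r^{-a}$, where $0\le j<m$, multiplies $h$ by $[r,s]^{am+j}$. We therefore reach $g$ with $O(1)$ further letters.
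\end{proof}

\begin{lemma}[Tracking Lemma]\label{tracking}
Every regular point has a neighborhood $O$ whose points have unique geodesics, such that for large $n$ and $\delta_{1/n}g\in O$, every word geodesic to $g$ is within Hausdorff distance $O(n^{3/4})$ of the \CC\ geodesic.
\end{lemma}

\begin{proof}
Let $p^*_t$ be the covectors of a geodesic that makes $x$ regular. By compactness there is $\rho>0$ such that each $t$ has a face $F$, of the form $\{v_i\}$ or $[v_i,v_{i+1}]$, for which
$$p(\bar s)\le1-\rho\quad\text{whenever } |p-p^*_t|\le\rho \text{ and } \bar s\notin F.$$
Consider two paths of excess at most $\sigma^2$ whose endpoints are near $x$ and within Euclidean distance $\sigma$ of each other. Suppose the covectors of the first stay within $\rho/4$ of the set $\{p_t^*\}$. We claim that, if $\sigma$ is small, their shadows satisfy $y'(t)-y(t)=O(\sigma)$.

The two lengths differ by $O(\sigma)$. Cut the common time interval into boundedly many pieces, on each of which $p_t$ and $p'_t$ move by less than $\rho/4$. Suppose the claim holds at the start of a piece. Throughout the piece, both covectors are then within $\rho$ of a single $p^*_{t_0}$. Let $F=[v,v']$ be the corresponding face, allowing $v=v'$. By Lemma~\ref{pmp}(b,c), both velocities are within $O(\sigma)$ of $F$ except for a time $2\sigma$. So on this piece
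$$y'(t)-y(t)=\theta(t)(v'-v)+O(\sigma)$$
for some real function $\theta$. If $v=v'$ there is nothing more to prove. Otherwise, at every point of $F$,
$$p'_t-p_t=-\theta(t)\,\omega(v,v')+O(\sigma).$$
By Lemma~\ref{pmp}(c), both covectors have maximum $1+O(\sigma)$ on $F$. As $\omega(v,v')$ is bounded away from zero near $x$, we get $\theta=O(\sigma)$. The claim follows by induction on the pieces.

Apply the claim with the given geodesic as the first path and with a small fixed $\sigma$. It shows that every path with small excess and endpoint close to $x$ satisfies the hypothesis on covectors. So the claim applies to any two such paths, and $\sigma=0$ gives uniqueness.

By Lemma~\ref{bdd}, a rescaled word geodesic may be compared with the \CC\ geodesic using $\sigma=O(n^{-1/2})$. Integration by parts shows that the central coordinates $\frac12\int[y,\dot y]$ also differ by $O(\sigma)$. The curves are therefore at \CC\ distance $O(\sigma^{1/2})=O(n^{-1/4})$. Now undo the rescaling. The $\zz$-components of the letters contribute only $O(n^{1/2})$.
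\end{proof}

\subsection{Rearranging words}

Rearranging a subword preserves the length of a spelling. If each $N_{ab}$ increases by $j_{ab}$, where $a<b$ in a fixed ordering of $S$, then the element spelled is multiplied by $\prod[a,b]^{j_{ab}}$. In particular
\begin{equation}\label{flip}
s^m(s')^{2m}s^m=(s')^ms^{2m}(s')^m.
\end{equation}
So if a geodesic spelling of $g$ contains the left side, with $\bar s\ne\bar s'$, then $\wid(g)\ge cm$ for a constant $c>0$. The next lemma plants this subword in spellings of a whole box of nearby elements.

\begin{lemma}[Rearrangement]\label{rearr}
For each $R$ there is an integer $C=C(R,|S|)$ with the following property. Let $W$ be a word with letter counts $N_a$. Let $w_a$ be integers such that every letter is either {\em rare} ($w_a=0$ and $N_a<R$) or {\em frequent} ($1\le w_a\le N_a/C$). Let $s\ne s'$ be frequent, and put
$$M_{ab}=w_aN_b+w_bN_a,\qquad m=\min(w_s,\lfloor N_{s'}/C\rfloor).$$
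For the pairs $a<b$ with $M_{ab}>0$ there are intervals $I_{ab}\subset[-CM_{ab},CM_{ab}]$, each of at least $M_{ab}/C$ integers, such that for every $(j_{ab})\in\prod I_{ab}$ some rearrangement of $W$ spells $W\prod[a,b]^{j_{ab}}$ and contains $s^m(s')^{2m}s^m$.
\end{lemma}

\begin{proof}
Implied constants depend only on $R$ and $|S|$, and $C$ is chosen last. We never alter the relative order of the rare letters, so $N_{ab}$ does not change when $M_{ab}=0$.

Cut $W$ at its rare letters and apply Lemma~\ref{stoll} to each piece. Round the exponents up or down, preserving the letter counts. This gives a rearrangement with $O(1)$ syllables. Only frequent letters were rounded, so each $N_{ab}$ has changed by $O(M_{ab})$.

In a longest syllable of each frequent letter $b$, mark $|S|+1$ disjoint blocks of length $\ell_b\asymp N_b$: a reservoir, a spare, and a block $B_{ab}$ for each $a\ne b$. For each frequent $a$ and each $b\ne a$ that occurs in $W$, take $a^{w_a}$ from the reservoir of $a$. Put it just before $B_{ab}$ if $b$ is frequent, and into a cluster just before the first $b$ if $b$ is rare. Take $2m$ more copies of $s$ from its reservoir and form $s^m(s')^{2m}s^m$ in the spare block of $s'$. For large $C$ the blocks are long enough. Again each $N_{ab}$ changes by $O(M_{ab})$.

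Two kinds of adjustment are now available. If $a$ is frequent and $b$ is rare, we can move copies of $a$ from the cluster to just after $b$. This gives $N_{ab}$ any of $w_a+1\ge M_{ab}/R$ consecutive values. For frequent $a,a'$, these moves together disturb $N_{aa'}$ by at most $|S|w_aw_{a'}\le|S|M_{aa'}/C$.

If $a,b$ are both frequent, say with $w_aN_b\ge w_bN_a$, we can shuffle the subword $a^{w_a}B_{ab}$. This lowers $N_{ab}$ by any integer from $0$ to $w_a\ell_b\asymp M_{ab}$, and affects no other pair. For large $C$ the earlier disturbance is at most a quarter of this range, so the middle half of the range can be attained whatever the first adjustments were.
\end{proof}

These spellings represent neighbors of the original element, and we need the element itself. The following lemma bridges the gap. Fix central elements $c_1,\dots,c_k$ of $\Gamma$ and $0<\theta<1$, and write $c^j=c_1^{j_1}\cdots c_k^{j_k}$. A {\em scale} is a $k$-tuple $M$ of integers that are powers of two. We say that $g$ {\em sees} a set $E\subset\Gamma$ at scale $M$ if there are intervals $I_i\subset[-M_i,M_i]$, each of at least $\theta M_i$ integers, with $gc^j\in E$ for all $j\in\prod I_i$.

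\begin{lemma}[Seeing at many scales]\label{porous}
Given $k$, $\theta$ and $0<\alpha<1$, there is $J$ with the following property. For every finite $E\subset\Gamma$, at most $\alpha|E|$ elements outside $E$ see $E$ at $J$ scales that increase strictly in every coordinate. The scales may depend on the element.
\end{lemma}

\begin{proof}
A box is a family $(hc^j)$ indexed by a product of intervals. For $0<\beta<1$, let $E^\beta$ be the union of the boxes in which $E$ has density at least $\beta$. The Solyanik estimate is
\begin{equation}\label{halo}
|E^\beta|\le C_k(\beta)|E|,\qquad C_k(\beta)\to1\text{ as }\beta\to1.
\end{equation}
For $k=1$, pass to a subcover of multiplicity at most two to get $C_1(\beta)=1+2(1/\beta-1)$. (On a finite orbit, lift to $\Z$ and compare densities.) In general put $\beta'=1-\sqrt{1-\beta}$. If a box has density at least $\beta$, then a proportion at least $\beta'$ of its $c_k$-rows have density at least $\beta'$. The union of those rows has density at least $\beta'$ in each cross-section, so we may take $C_k(\beta)=C_{k-1}(\beta')C_1(\beta')$.

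We prove the lemma by induction on $k$, the case $k=0$ being trivial. Let $X_m$ consist of the elements outside $E$ that see $E$ at scale $m$ using $c_k$ alone. Each is within $m$ steps of an end of a maximal $c_k$-run in $E$ of length at least $\theta m$. A run of length $l$ thus accounts for at most $2m$ elements of $X_m$, and only if $m\le l/\theta$. Summing over powers of two gives
$$\sum_m|X_m|\le4|E|/\theta.$$

From now on, boxes use only $c_1,\dots,c_{k-1}$. Choose $\beta$ by \eqref{halo} so that $|E^\beta\setminus E|\le\alpha|E|/3$, and put $\gamma=(1-\beta)(\theta/3)^k$. If $g$ sees $E$ at scale $M$, then the box at $g$ indexed by $\prod_{i<k}I_i$ lies in $E\cup X_{M_k}$. So either $g$ sees $E^\beta$ at scale $(M_1,\dots,M_{k-1})$, or $g\in(X_{M_k})^\gamma$. One alternative holds for at least $J/2$ of the scales. By induction, for large $J$ the first does so for at most $\alpha|E|/3$ elements outside $E^\beta$. The second does so for at most
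$$\frac2J\sum_m|(X_m)^\gamma|\le\frac{8C_{k-1}(\gamma)}{J\theta}|E|$$
elements, which is also at most $\alpha|E|/3$ for large $J$.
\end{proof}

\subsection{Instability of word geodesics}

\begin{prop}[Instability near loose points]\label{loose}
Let $K\subset\Omega$ be a compact set of loose points, and let $0<\alpha<1$. There are $\epsilon>0$ and an open set $O\supset K$ such that, for large $n$, at most $C_K\alpha n^D$ elements $g\in B_n$ have $\delta_{1/n}g\in O$ and $\wid(g)\le\epsilon n$. The constant $C_K$ does not depend on $\alpha$.
\end{prop}

\begin{proof}
Choose $\rho>0$ so that the closed Euclidean $2\rho$-neighborhood of $K$ lies in $\Omega$. Put $R_0=1$. For $0\le i\le|S|$, let $C_i=C(R_i,|S|)$ be given by Lemma~\ref{rearr}, let $J_i$ be given by Lemma~\ref{porous} for $\alpha$, $\theta=1/(2C_i^2)$ and all $k\le|S|^2$, and put $R_{i+1}=2^{J_i}C_iR_i$. Let $R=R_{|S|+1}$, and fix $0<\kappa\le1/(2R)$, small compared with $\rho$.

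{\em Finding a subword.} We claim that there are $\beta>0$ and a neighborhood $O$ of $K$, within $\rho$ of $K$, with the following property. If $n$ is large and $\delta_{1/n}g\in O$, then every geodesic spelling of $g$ has a subword $W$ of length at most $\kappa n$ whose letter counts satisfy, for some $s,s'$ with $\bar s\ne\bar s'$,
\begin{equation}\label{window}
N_s,N_{s'}\ge\beta n,\qquad N_sN_r\le n\quad\text{whenever $r,s$ is not null at }\delta_{1/n}g.
\end{equation}

Otherwise there is a sequence of counterexamples with $n\to\infty$, $\beta\to0$ and $\delta_{1/n}g\to x\in K$, whose rescaled spellings converge to a geodesic ending at $x$. Take a loose turn $t$ of this geodesic, with letters $s,s'$. A letter $r$ that is not null with $s$ is inactive at $t$. So on some interval around $t$ the covectors of the late terms of the sequence are at most $1-c$ on all such $\bar r$, with $c>0$. Let $F$ be the set of times in the interval at which these letters are used. Lemmas~\ref{pmp}(a) and~\ref{bdd} give $c|F|\le O(1/n)+C|F|^2$. If the interval is short, this forces $|F|=O(1/n)$, so these letters occur at most $C'$ times in it, for some fixed $C'$. Shrink the interval to length less than $\min(\kappa,1/C')$. In the limit, both $s$ and $s'$ still have positive mass on it. So \eqref{window} holds with a fixed $\beta$ for the late terms, a contradiction.

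{\em Rearranging it.} Let $g\in B_n$ with $\delta_{1/n}g\in O$, and take such a subword. Some interval $[R_i,R_{i+1})$ contains none of its $|S|$ letter counts. Put $w_s=\lfloor N_s/R_{i+1}\rfloor$, put $w_a=1$ for the other letters with $N_a\ge R_{i+1}$, and put $w_a=0$ for the rest. Apply Lemma~\ref{rearr} to the weights $hw_a$, for each $h=2,4,\dots,2^{J_i}$. We obtain boxes of elements $g'=g\prod[a,b]^{j_{ab}}$. Each $g'$ has a spelling of length $|g|$ that contains $s^m(s')^{2m}s^m$ with $m\ge\lfloor\beta n/R\rfloor$.

The exponents satisfy $|j_{ab}|\le R_{i+1}(w_aN_b+w_bN_a)$. This is at most $n$ for a pair without $s$, and at most $N_sN_r+n$ for a pair $r,s$. So $\delta_{1/n}g'$ is within $\rho$ of $\delta_{1/n}g$, and by \eqref{window} we have $|j_{ab}|\le2n$ for every non-null pair. In the ball of radius $2\rho$ about a point of $K$, the function $d$ is Lipschitz, and is constant along the brackets of null pairs. With Lemma~\ref{bdd} this gives
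$$\bigl|d(g')-|g|\bigr|\le C_*,$$
where $C_*$ depends on $K$ and $\rho$ but not on $\alpha$.

{\em Counting.} For $l\le n$, let $E_l$ consist of the $g'$ with $|d(g')-l|\le C_*$ that have a spelling of length $l$ containing $s^m(s')^{2m}s^m$, for some $\bar s\ne\bar s'$ and some $m\ge\lfloor\beta n/R\rfloor$. An element belongs to at most $2C_*+1$ of these sets, so $\sum_l|E_l|=O(n^D)$ with a constant independent of $\alpha$.

Round the numbers $C_ih(w_aN_b+w_bN_a)$ up to powers of two, omitting those that vanish. We have shown that $g$ sees $E_{|g|}$ at these $J_i$ increasing scales, with $\theta=1/(2C_i^2)$. Apply Lemma~\ref{porous} for each $l$, each $i$ and each set of pairs of letters. All but $O(\alpha n^D)$ of our elements $g$ belong to $E_{|g|}$. For them the spelling in the definition of $E_{|g|}$ is geodesic, and \eqref{flip} gives $\wid(g)\ge c\lfloor\beta n/R\rfloor$.
\end{proof}

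\begin{Thm}[Instability Theorem in Step Two]\label{main}
Up to measure zero, the points with unique geodesics are the regular points. Moreover
$$\lim_{C\to\infty}\lProb\bigl(\wid(g)\le C|g|^{3/4}\bigr)
=\lim_{\epsilon\to0}\uProb\bigl(\wid(g)\le\epsilon|g|\bigr)=\Vreg/V.$$
\end{Thm}

\begin{proof}
Regular points have unique geodesics by Lemma~\ref{tracking}, and almost all other points are loose by Theorem~\ref{dichotomy}. A compact set of loose points with unique geodesics has measure zero, since otherwise Lemma~\ref{soft} and Proposition~\ref{loose} would contradict each other for small $\alpha$. This proves the first statement.

Cover a compact set of regular points in the unit ball, of volume close to $\Vreg$, by finitely many neighborhoods from Lemma~\ref{tracking}. This shows that the first limit is at least $\Vreg/V$. Apply Proposition~\ref{loose} to a compact set of loose points in the unit ball, of volume close to $V-\Vreg$, and let $\alpha\to0$. This shows that the second limit is at most $\Vreg/V$. The first limit plainly does not exceed the second.
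\end{proof}

\begin{example}
The density can be zero in a nonabelian group. Successive sides of a regular geodesic have nonzero bracket. For the standard generators of the Heisenberg groups of dimension at least five, this confines the shadow to a coordinate plane, so $\Vreg=0$.
\end{example}

\section{Sharp bounds in the Heisenberg group}\label{heis}

Now $\M=\R^2$ and $[v,v']=v\wedge v'$. List the vertices of $Q$ counterclockwise as $v_1,\dots,v_{2k}$, with periodic indices, and put $a_i=v_{i+1}-v_i$ and $\Delta_i=v_i\wedge v_{i+1}$. The {\em isoperimetrix} is the boundary of
$$I=\{q:q\wedge v\le1\text{ for all }v\in Q\}.$$
Let $T$ be the area of $I$, and $|Q|$ that of $Q$. Parametrize $\partial I$ by $\gamma$, with $\gamma'=v_i$ on side $i$. Then $\gamma\wedge\gamma'=1$ and $\gamma(t+T)=-\gamma(t)$. Let $\tau_i$, for $i\in\Z$, be the successive times at which $\gamma'$ jumps by $a_i$.

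We use the following from the Structure Theorem and the uniqueness criterion of \cite[\S3]{DM}. The \CC\ geodesics are exactly the lifts of geodesics of the norm and the lifts of arcs of scaled copies of $\partial I$, traversed in either direction for at most one circuit. Up to measure zero, the points with unique geodesics are those not reached by the first kind.

\subsection{The range of the density}

Write $\Vuns=V-\Vreg$.

\begin{prop}[Volume formulas]\label{formula}
Let $\displaystyle \chi(\xi)=1+\frac2{\xi(1+\xi)}+\frac2{(1-\xi)(2-\xi)}$. Then
$$\Vuns=\frac1{24}\sum_{i=1}^{2k}\Delta_i^2,\qquad
\Vreg=\frac1{12T}\sum_{1\le i<j\le k}(a_i\wedge a_j)\,\chi\Bigl(\frac{\tau_j-\tau_i}T\Bigr).$$
\end{prop}

\begin{proof}
Norm geodesics to $\alpha v_i+\beta v_{i+1}$, with $\alpha,\beta\ge0$, reach exactly the heights $|z|\le\alpha\beta\Delta_i/2$. Integrating over $\alpha+\beta\le1$ gives $\Delta_i^2/24$.

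The arc $r\gamma|_{[s,t]}$ has length $r\theta$, where $\theta=t-s\in(0,2T)$, and its lift ends at
$$\Bigl(r(\gamma(t)-\gamma(s)),\ \tfrac{r^2}2\bigl(\theta-\gamma(s)\wedge\gamma(t)\bigr)\Bigr).$$
The Jacobian with respect to $(r,s,t)$ is $r^3\mathcal J(s,t)$, where
\begin{align*}
\mathcal J(s,t)&=2-\gamma(s)\wedge\gamma'(t)-\gamma(t)\wedge\gamma'(s)-\theta\,\gamma'(s)\wedge\gamma'(t)\\
&=\int_s^t\bigl(\gamma'(u)-\gamma'(s)\bigr)\wedge\bigl(\gamma'(t)-\gamma'(s)\bigr)\,du.
\end{align*}
The second expression is nonnegative because $Q$ is convex, and it vanishes for arcs with at most two sides. An arc with more sides determines $r$, $\theta$ and $s$ modulo $2T$. We may therefore use the area formula. Integrating over $r\le1/\theta$, and doubling to include the clockwise arcs, gives
$$\Vreg=\frac12\int_0^{2T}\theta^{-4}\int_0^{2T}\mathcal J(s,s+\theta)\,ds\,d\theta.$$

Put $f(\theta)=\int_0^{2T}(1-\gamma(s)\wedge\gamma'(s+\theta))\,ds$. Integration by parts shows that $f'(\theta)=\int_0^{2T}\gamma'(s)\wedge\gamma'(s+\theta)\,ds$ and that the inner integral above is $2f-\theta f'$. The function $f$ is $C^1$ and piecewise quadratic. It equals $|Q|\theta^2$ near $0$ and $|Q|(2T-\theta)^2$ near $2T$, and
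$$f''(\theta)=\sum_{j=1}^{2k}\gamma'(\tau_j-\theta)\wedge a_j.$$
Extend $f$ by zero beyond $2T$. Reading off the jumps of $f''$, we find for $\theta\ge0$ that
$$f(\theta)=|Q|\theta^2-|Q|(\theta-2T)_+^2-\frac12\sum_{j=1}^{2k}\ \sum_{j-2k<i<j}(a_i\wedge a_j)(\theta-\tau_j+\tau_i)_+^2.$$
The operator $f\mapsto2f-\theta f'$ kills $\theta^2$ and sends $-\frac12(\theta-u)_+^2$ to $u(\theta-u)_+$. Since $\frac12\int_0^\infty u(\theta-u)_+\theta^{-4}\,d\theta=1/(12u)$, we obtain
$$12\Vreg=\frac{|Q|}T+\sum_{j=1}^{2k}\ \sum_{j-2k<i<j}\frac{a_i\wedge a_j}{\tau_j-\tau_i}.$$

Now $a_{i+k}=-a_i$ and $\tau_{i+k}=\tau_i+T$. So for $1\le i<j\le k$ and $\xi=(\tau_j-\tau_i)/T$, the total coefficient of $a_i\wedge a_j$ in the double sum is
$$\frac2T\Bigl(\frac1\xi-\frac1{1+\xi}+\frac1{1-\xi}-\frac1{2-\xi}\Bigr).$$
Finally, $Q$ is a translate of the sum of the segments $[0,a_i]$, $1\le i\le k$, so $|Q|=\sum_{1\le i<j\le k}a_i\wedge a_j$.
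\end{proof}

For the hexagon with vertices $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$ these formulas give $\Vuns=1/4$ and $\Vreg=73/120$, so the density is $73/103$.

\begin{Thm}[Range Theorem]\label{range}
We have $19/31\le\Vreg/V<1$, with equality on the left exactly when $Q$ is a parallelogram. As $S$ varies, the values of $\Vreg/V$ are dense in $[19/31,1]$.
\end{Thm}

\begin{proof}
The function $\chi$ is convex and symmetric about $1/2$, so $\chi\ge\chi(1/2)=19/3$. The weights $a_i\wedge a_j$ are positive and sum to $|Q|$. Hence
$$\Vreg\ge\frac{19\,|Q|}{36\,T}.$$
On the other hand, $I$ lies in the parallelogram $|q\wedge v_i|,|q\wedge v_{i+1}|\le1$, so $T\le4/\Delta_i$. Equality holds only if $Q$ has vertices $\pm v_i,\pm v_{i+1}$. As $\sum\Delta_i=2|Q|$, we get
$$0<\Vuns\le\frac1{24}\cdot\frac4T\cdot2|Q|=\frac{12\,|Q|}{36\,T}.$$
Both estimates are equalities for a parallelogram, and the second is strict otherwise. This proves the first statement.

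Consider the symmetric $2k$-gons inscribed in the unit circle, allowing neighboring vertices to coincide. The volume $V$ is continuous in $Q$, being monotone and homogeneous of degree four. The formula for $\Vuns$ is continuous in the vertices. So as we deform the square into the regular $2k$-gon, $\Vreg/V$ passes through every value from $19/31$ to $1-O(1/k)$. Each such polygon can be approximated by one with rational vertices on the circle. Scaling does not change the ratio, so we may make the vertices integral and the polygon large. Lifts of its vertices, together with their inverses and the standard generators, then form a generating set with that polygon as $Q$.
\end{proof}

\subsection{The exponent in the standard generators}

\begin{prop}[Sharpness of $3/4$]\label{sharp}
For the standard generators $a^{\pm1},b^{\pm1}$ of $H(\Z)$ and any function $\phi(n)=o(n^{3/4})$, we have $\uProb(\wid(g)\le\phi(|g|))<19/31$.
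\end{prop}

\begin{proof}
For $g=(x,y,z)$ let $\zeta=z+xy/2\in\Z$, and consider the cone $0<x,y<\sqrt\zeta/2$. Its points are reached by four-sided arcs of a square of side $\sqrt\zeta$. So almost all of them are regular, and $d(g)=4\sqrt\zeta-x-y$. Every spelling has length at least $d(g)$, and its length has the parity of $x+y$. Thus $|g|\ge2m-x-y$, where $m=\lceil2\sqrt\zeta\,\rceil$.

The elements of the cone with $m-2\sqrt\zeta\ge1/2$ have positive lower density. By Theorem~\ref{main} and Lemma~\ref{tracking}, it suffices to show that their width is at least a constant times $m^{3/4}$ when $m$ is large.

For these elements $m^2/4-\zeta\ge\sqrt\zeta/2$. So any integers $A,B$ with $A+B=m$ and $|A-m/2|\le\zeta^{1/4}/2$ satisfy $0\le AB-\zeta=O(m)$. The word $b^{y-B}a^Ab^Ba^{x-A}$ has length $2m-x-y$ and $\zeta$-coordinate $AB$. Shuffling $O(\sqrt m)$ letters at the corner of $a^Ab^B$ lowers that coordinate to $\zeta$, and gives a geodesic spelling of $g$. Take two choices of $B$ that differ by $j\asymp\sqrt m$, and put $X=\lfloor m/4\rfloor$. At a common time the two spellings are at $b^{y-B}a^X$ and $b^{y-B+j}a^{X+j}$. These differ by $a^{-X}b^ja^{X+j}$, whose $\zeta$-coordinate is $-Xj$. Its length is therefore at least a constant times $m^{3/4}$.
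\end{proof}

\section{Failure of the formula in step three}\label{three}

\begin{Thm}[Step Three Theorem]\label{counter}
There are a lattice in a three-step Carnot group of dimension $20$, a finite symmetric generating set, and $\eta>0$, such that $\lProb(\wid(g)\le\epsilon|g|)\ge\Vreg/V+\eta$ for every $\epsilon>0$.
\end{Thm}

We build an open set of points with exactly two geodesics each. We then alter one generator, without changing the limit metric, so that word geodesics avoid one of the two.

\subsection{The group and its letters}

Let $G$ consist of the triples $(q,T,\Phi)$, where $q=(q_0,\dots,q_3)\in\R^4$, $T\in\R$, and $\Phi$ is a polynomial of degree at most two on $\R^4$. The product and dilations are
\begin{gather*}
(q,T,\Phi)(q',T',\Phi')=(q+q',\,T+T',\,\Phi+\Phi'(\cdot+q)),\\
\delta_r(q,T,\Phi)=(rq,\,rT,\,r^3\Phi(\cdot/r)).
\end{gather*}
The first layer $\M$ consists of the triples $(v,\theta,U)$ with $U$ a quadratic form. The second layer consists of the linear forms, and the third of the constants. A horizontal curve with velocity $(v_t,\theta_t,U_t)$ has $\dot q=v_t$, and it ends with $T=\int\theta_t\,dt$ and $\Phi=\int U_t(\cdot+q(t))\,dt$.

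The {\em ordinary letters} are vectors $(v,1,U)\in\M$, where $U$ is a rational positive semidefinite form. Their directions and kernels are as follows, with $e_0,\dots,e_3$ the standard basis.
$$\begin{array}{c|c|l}
\text{letter}&v&\ker U\\ \hline
e&e_0&q_1=q_2=q_3=0\\
a&e_1&q_2=q_3=0\\
b&e_2&q_1=3q_0,\ q_3=0\\
w&e_1+e_2&q_1-q_2=2q_0,\ q_3=0\\
f&e_3&\R^4\\
h&e_2+e_3&q_2=q_3\\
h'&e_1+e_3&q_1-3q_0=q_3\\
u_1,\dots,u_{11}&0&\R(e_0+\xi_ie_1)
\end{array}$$
Here the $\xi_i\in(0,2)$ are distinct rationals, and the $u_i=(0,1,U_i)$ form a basis of the $11$-dimensional subspace $\{v=0\}$ of $\M$. Such a basis can be chosen one vector at a time, because the available vectors for any three values of $\xi$ span that subspace. Indeed, the available forms for one $\xi$ span all quadratic forms in $q_1-\xi q_0$, $q_2$, $q_3$.

Take points $c,c'\in\R^4$ sufficiently close to
$$\bigl(\tfrac12,-\tfrac1{20},-\tfrac1{20},-\tfrac1{10}\bigr)\quad\text{and}\quad\bigl(1,3+\tfrac1{20},2,\tfrac1{10}\bigr)$$
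respectively. The {\em position} of a path is $P(t)=c+q(t)$. Call a path in the ordinary letters, without inverses, {\em free} if its position runs from $c$ to $c'$ and each letter is used only while $P\in\ker U$.

\begin{lemma}[Two routes]\label{routes}
Apart from pauses of arbitrary length on the $u_i$, each at a prescribed point, there are exactly two free paths. Their successive syllables use the letters
$$f,h,a,e,a,b,h',f\qquad\text{and}\qquad f,h,a,e,a,w,b,h',f.$$
The second uses $w$ for time $c'_0$, while $P_0=c_0'$.
\end{lemma}

\begin{proof}
Every coordinate of $P$ is nondecreasing. Since $P_0$ must increase, the path visits the $e_0$-axis. Until then $P_1,P_2,P_3\le0$, and only $f,h,a$ are available. Among these only $f$ changes $P_2-P_3$, which it lowers. So the path uses $f$ until $P_2=P_3$, then $h$ until both vanish, and then $a$ until it meets the axis. It cannot return to the axis after leaving, so it next uses $e$ until $P_0=c_0'$.

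Afterwards $h$ can raise $P_2$ by at most $c_3'$, and $w$ is available only while $P_2\le c_1'-2c_0'$. So $b$ is used at some time when $P_2>3/2$. At that time $P_3=0$, so $f,h,h'$ have not been used since the axis. In between, the path moves along the three directed lines of $a,w,b$ in the plane $P_0=c_0'$, $P_3=0$. In the coordinates $(P_1,P_2)/c_0'$, it either turns at $(3,0)$ or takes the shortcut from $(2,0)$ to $(3,1)$. Either way it passes each point $(\xi_i,0)$, where $u_i$ is available.

Once $P_2>3/2$, only $b,h',f$ are available. The path must finish with $b$ before it raises $P_3$, and must finish with $h'$ before it uses $f$.
\end{proof}

\subsection{An open set with two geodesics}

Let $x_0$ be the endpoint of a free path along the first route, with long pauses on all the $u_i$. The polynomial $\Phi$ of a free path is nonnegative and vanishes at $c$, so it is determined by $c$ and its quadratic part. For $x_0$ that part is positive definite. Thus $\Sigma=\{\min\Phi=0\}$ is a smooth hypersurface near $x_0$.

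A point $x'=(q,T,\Phi)\in\Sigma$ near $x_0$ determines $c$, as the zero of $\Phi$, and $c'=c+q$. Each route then reaches $x'$ for exactly one choice of pauses. Indeed, the pauses are determined by $T$ and the quadratic part of $\Phi$, because the $u_i$ form a basis, and they are positive because the original pauses were long.

Let $\psi=q_0+q_1+q_2+q_3$. We add one more letter $k=(0,0,-\Lambda\psi^2)$, where $\Lambda$ is a large integer. Let $Q$ be the convex hull of all the letters and their negatives, which we call inverse letters. The flow of $k$ lowers $\min\Phi$ at the rate $\Lambda\psi(c')^2>0$ on $\Sigma$, so it is transverse to $\Sigma$. The points $x=x'\exp(tk)$, with $x'\in\Sigma$ near $x_0$ and $t>0$ small, therefore fill an open set $O$. We take $t<1/4$.

For such a point put $\lambda=1/(\Lambda\psi(c')^2)$. Its polynomial satisfies $\lambda\Phi(c)=-t$.

\begin{lemma}[Calibration]\label{calib}
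Let $x=(q,T,\Phi)\in O$. Every path of length $L\le T+1/2$ that ends at a point $(q,T,\tilde\Phi)$ satisfies
\begin{equation}\label{cost}
L-T+\lambda\tilde\Phi(c)\ge0.
\end{equation}
Moreover $d(x)=T+t$, and the only geodesics to $x$ are the two routes to $x'$ followed by $k^t$.
\end{lemma}

\begin{proof}
The position stays in a bounded set that does not depend on $\Lambda$. So for large $\Lambda$ we have $\lambda U(P)\le1$ for all ordinary letters. The left side of \eqref{cost} is the integral of a cost per unit time. This cost is $\lambda U(P)\ge0$ for an ordinary letter, is at least $1$ for every inverse letter, and is $1-\psi(P)^2/\psi(c')^2$ for $k$.

Let $\iota$ be the time spent on inverse letters. Both $\iota$ and the time spent on $k$ are at most $L-T\le1/2$. Only inverse letters lower $\psi(P)$, at rate at most $2$, so $\psi(c)-2\iota\le\psi(P)\le\psi(c')+2\iota$. Since $\psi(c)>0$ and $\psi(c')>6$, the cost of $k$ is at least $-\iota$. The total cost is thus at least $\iota/2$, which proves \eqref{cost}.

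Equality requires that $\iota=0$, that ordinary letters be used only on their kernels, and that $k$ be used only at $P=c'$. So the path is a free path followed by a power of $k$. For a path to $x$, inequality \eqref{cost} reads $L\ge T+t$, and Lemma~\ref{routes} finishes the proof.
\end{proof}

\subsection{Breaking the tie}

\begin{proof}[Proof of Theorem~\ref{counter}]
The letters other than $w$ are rational and span $\M$, so their exponentials generate a lattice $\Gamma_1$. Fix a closed Euclidean ball $K\subset O$. We claim that there is $C_1$ such that, for all large real $n$, every $g\in\Gamma_1$ with $\delta_{1/n}g\in K$ has a spelling of length at most $d(g)+C_1$ in these generators and their inverses.

Round down the exponents of the first geodesic to $g$, obtaining a word $g_1$. The endpoint depends smoothly on the durations, so $\delta_{1/n}(gg_1^{-1})$ has Euclidean size $O(1/n)$. After prefixing $O(1)$ letters we have $gg_1^{-1}=(0,0,\Psi)$, where $\Psi$ is affine, with linear part $O(n)$ and constant term $O(n^2)$.

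The $b$-syllable has length about $2n$. Inserting $u_i^{\mp1}$ and $u_i^{\pm1}$ in it, $j$ letters apart, adds to the polynomial of $g_1$ an affine function with linear part $\pm j\,\partial_2U_i$ and constant term $O(n^2)$. The forms $\partial_2U_i$ span all linear forms, so $O(1)$ insertions make the linear part of $\Psi$ bounded. Two opposite insertions of this kind, offset by $j'$ letters, add the constant $\pm jj'\partial_2^2U_i$, and $\partial_2^2U_i\ne0$ for some $i$. Every integer of size $O(n^2)$ is a sum of $O(1)$ terms $\pm jj'$ with $0\le j,j'\le n/2$. So $O(1)$ further insertions make $\Psi$ bounded. Prefixing $O(1)$ letters now proves the claim.

For a large integer $B$, let $S$ consist of the generators of $\Gamma_1$, the element $\exp(w)\cdot(0,0,Bq_0)$, and their inverses. These are rational, so they generate a lattice $\Gamma$ containing $\Gamma_1$ with finite index. The new factor lies in the second layer, so the limit metric is still the one given by $Q$. The constant $C_1$ does not depend on $B$.

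Let $g\in\Gamma_1$ with $x=\delta_{1/n}g=(q,T,\Phi)\in K$, and rescale a geodesic spelling of $g$ in $S$. We get a path $\mu$ of length $L\le d(x)+C_1/n$. It ends at a point $(q,T,\tilde\Phi)$, and the new factor accounts for the whole difference between $\Phi$ and $\tilde\Phi$:
$$\Phi(c)-\tilde\Phi(c)=\frac Bn\int(\mu_w-\mu_{w^{-1}})\,P_0.$$
Since $d(x)=T-\lambda\Phi(c)$, inequality \eqref{cost} gives
$$\lambda B\int(\mu_w-\mu_{w^{-1}})\,P_0\le C_1.$$
This passes to weak limits as $n\to\infty$, and every such limit is a geodesic to a point of $K$. On the second route the integral is $(c_0')^2>1/2$. So if we choose $B$ with $\lambda B>2C_1$ throughout $K$, every limit follows the first route. As in Lemma~\ref{soft}, it follows that $\wid(g)=o(n)$, uniformly for $g\in\Gamma_1\cap\delta_nK$.

Dilate $K$ to a set $K'$ in the open unit ball. The elements of $\Gamma_1\cap\delta_nK'$ make up a proportion of $B_n$ that tends to some $\eta>0$, and they have width $o(n)$. Every point of $K'$ has two geodesics, so $K'$ is at positive distance from any compact set of points with unique geodesics. Applying Lemma~\ref{soft} to such sets supplies further elements with $\wid(g)\le\epsilon|g|$, in proportion arbitrarily close to $\Vreg/V$.
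\end{proof}

\end{document}
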